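# The left margin of the spectrum of −h²Δ + iV without non-degeneracy assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a smooth real potential without critical points on a smooth bounded domain. In the plane we prove that $h^{-2/3}\inf\operatorname{Re}\sigma(-h^2\Delta+iV)$ always converges to the constant given by the complex Airy operator. No assumption is made on the critical points of $V|_{\partial\Omega}$. In every dimension we prove the same formula for a class of potentials that includes the Bloch–Torrey potential $V=x_1$ on an arbitrary smooth bounded domain.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded $C^\infty$ domain. Let $V\in C^\infty(\overline\Omega;\mathbb R)$ satisfy $\nabla V\ne0$ on $\overline\Omega$. Let $A_h=-h^2\Delta+iV$, with Dirichlet or Neumann conditions, and let $\mu$ be the modulus of the rightmost zero of $\mathrm{Ai}$ or $\mathrm{Ai}'$ respectively. Write $f=V|_{\partial\Omega}$, let $c$ be the inward normal derivative of $V$, and put
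$$\partial\Omega_\perp=\{\nabla f=0\},\qquad c_m=\min_{\partial\Omega_\perp}|c| .$$
The question is whether
$$\lim_{h\to0}h^{-2/3}\inf\operatorname{Re}\sigma(A_h)=\frac\mu2\,c_m^{2/3}.\tag{1}$$

### Previous results

Almog [1] and Henry [2] proved the lower bound in (1). Henry left its optimality open for $d\ge2$. Almog and Henry [3] proved (1) for $d=2$, with Dirichlet conditions, when $cf''>0$ at the relevant minimizers of $|c|$ on $\partial\Omega_\perp$.

To my knowledge the best general result is that of Almog, Grebenkov and Helffer [4]. They prove (1) in any dimension, for several boundary conditions, provided the Hessian of $f$ is non-degenerate at every such minimizer.

Almog and Helffer [5] treat harmonic potentials that are constant on the Dirichlet sides of a planar wire, assuming that the minimum of $|c|$ is non-degenerate. Hérau, Krejčiřík and Raymond [6] give finer asymptotics for $V=x_1$ in the plane, assuming positive curvature at the extreme point. Arnaiz, Bony and Michel [7] study a different regime, in which $V$ itself has homogeneous critical points.

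### New results

**Theorem 1.** *If $d=2$, then (1) holds with no further assumption.*

The critical points of $f$ may be degenerate or flat. They may also accumulate, fill arcs, or form a Cantor set of positive measure. In fact every component of $\partial\Omega_\perp$ produces spectrum, whether or not it is minimizing.

**Theorem 2.** *Let $d=2$ and let $K$ be a connected component of $\partial\Omega_\perp$. Let $E$ be the value of $V$ on $K$, let $c_K=\min_K|c|$, and let $\pm$ be the sign of $c$ on $K$.*

*(a) There are $\lambda(h)\in\sigma(A_h)$ with $\operatorname{Re}\lambda(h)=(\frac\mu2+o(1))(c_Kh)^{2/3}$ and $\operatorname{Im}\lambda(h)\to E$.*

*(b) If $K$ is isolated in $\partial\Omega_\perp$, one can take $\lambda(h)=iE+e^{\pm i\pi/3}\mu(c_Kh)^{2/3}+o(h^{2/3})$.*

**Theorem 3.** *Let $d\ge2$ and let $E$ be a critical value of $f$. Let $c_0$ be the minimum of $|c|$ on $\partial\Omega_\perp\cap f^{-1}(E)$, and let $Z$ be the set where it is attained. Suppose that on some neighbourhood of $Z$ in $\partial\Omega$ we have $\pm c>0$, the function $f-E$ does not take both signs, and*
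$$\big||\nabla V|-c_0\big|\le C|f-E|^\alpha\quad\text{for some }\alpha>0 .$$
*Then, for some $\kappa>0$, $A_h$ has an eigenvalue*
$$iE+e^{\pm i\pi/3}\mu(c_0h)^{2/3}+O(h^{2/3+\kappa}).$$
*If $c_0=c_m$, then (1) holds. In particular, taking $E=\min V$, formula (1) holds for $V=x_1$ on every smooth bounded domain in every dimension.*

We assume $C^\infty$ data and do not obtain the term of order $h$ found in [3] in the non-degenerate case. For general $V$ in dimension $d\geq 3$, we leave (1) open.

### Method

We detect eigenvalues through traces of powers of the resolvent. Local extrema of $f$ are handled by an induction on scales, and monotone critical points by a Campanato-type blow-up.

Several ingredients are borrowed. Proving existence of eigenvalues by Lidskii's theorem is familiar from the work of Helffer, Robert and Wang on operator pencils (see [9]) and from Sjöstrand's trace formulas for resonances. Combining quasimodes with exponential resolvent bounds is the idea of Stefanov–Vodev and Tang–Zworski [10]. The partition of unity follows [2, 4], and the exponential weights follow Combes and Thomas.

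## 2. Preliminaries

Put $\varepsilon=h^{2/3}$, $n=d-1$, $\omega=e^{i\pi/3}$, $g=\mu|c|^{2/3}$, and
$$B=\varepsilon^{-1}A_h=-\varepsilon^2\Delta+iV/\varepsilon .$$
Adding a constant to $V$ translates the spectrum, and replacing $V$ by $-V$ conjugates it. Eigenvalues are counted with algebraic multiplicity. We write $D(z,r)$ for a closed disc and $\|\cdot\|_l$ for the Schatten norm.

We use three classical facts [8]. Here $\lambda_j(T)$ are the eigenvalues of a compact operator $T$, and $l\ge2$ is an integer.

- Weyl's inequality: $\sum|\lambda_j(T)|^l\le\|T\|_l^l$.
- Lidskii's theorem: $\operatorname{Tr}T=\sum\lambda_j(T)$ for trace class $T$.
- Carleman's inequality: $|\det_l(1-T)|\,\|(1-T)^{-1}\|\le \exp(C+C\|T\|_l^l)$, where $\det_l$ is the regularized determinant.

**Airy operators.** On Euclidean space, for real vectors $a,b$, the Fourier transform gives
$$\big\|\exp\big(-\tau(-(\nabla-a)^2+ib\cdot y)\big)\big\|=e^{\tau|a|^2-\tau^3|b|^2/12}.\tag{2}$$
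Let $L_c=-\partial_y^2+icy$ on $\mathbb R_+$, with our boundary condition. The following facts are in [4, §2]. For $c>0$, the leftmost eigenvalue $\omega\mu c^{2/3}$ is algebraically simple, and its Riesz projection $\Pi_c$ has a rapidly decreasing kernel. For some $\mu'>\mu$,
$$\|e^{-\tau L_c}\|\le Ce^{-\tau\mu|c|^{2/3}/2}\quad(c\in\mathbb R),\qquad \|e^{-\tau L_c}(1-\Pi_c)\|\le Ce^{-\tau\mu'c^{2/3}/2}\quad(c>0).\tag{3}$$
By scaling, $C$ does not depend on $c$.

**Graph norm.** On the domain $\mathcal D$ of $B$, integration by parts gives $\|\varepsilon\nabla u\|^2=\operatorname{Re}\langle Bu,u\rangle$ and
$$\|\varepsilon^2\Delta u\|^2+\|Vu/\varepsilon\|^2\le\|Bu\|^2+C\|\varepsilon\nabla u\|\|u\|.$$
By elliptic regularity,
$$\|u\|_{\mathcal D}:=\|u\|+\|\varepsilon\nabla u\|+\|\varepsilon^2\nabla^2u\|+\|Vu/\varepsilon\|\le C(\|Bu\|+\|u\|).\tag{4}$$
The constant is unaffected by adding a constant to $V$.

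**Schatten bound.** For $l>d+1$ and uniformly bounded $q\ge0$,
$$\|(B+q+1)^{-1}\|_l^l\le C\varepsilon^{-n}.\tag{5}$$
To see this, let $L\ge1$ and tile $\mathbb R^d$ by cubes of side $\varepsilon/L$. Since $\nabla V\neq0$, only $O(\varepsilon^{-n}L^{d+1})$ cubes meet $\{|V|\le\varepsilon L\}$. Fix an $H^1$ extension operator. If the extension of $u$ has mean zero on each of these cubes, Poincaré's inequality gives $\|u\|\le CL^{-1}\|u\|_{\mathcal D}$. So the $j$-th singular value of the resolvent is at most $C(1+\varepsilon^nj)^{-1/(d+1)}$, which proves (5).

**Lemma 4.** *Let $H$ be a closed operator, $r>0$ and $|\zeta_1|\le C_1r$. Suppose $T=r(H-\zeta_1)^{-1}$ satisfies $\|T\|\le C_1$ and $\|T\|_l^l\le\mathcal N$. Then $H$ has at most $C\mathcal N$ eigenvalues in $D(0,2r)$. Moreover there is a set of "good" radii in $[r,2r]$, of measure at least $2r/3$, such that*
$$\|r(H-\zeta)^{-1}\|\le e^{C(\mathcal N+1)}\quad\text{whenever }|\zeta|\text{ is good}.$$
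*Here $C=C(C_1,l)$, and the good radii depend on $H$ only through its eigenvalues.*

*Proof.* If $\lambda_j$ are the eigenvalues of $H$, those of $T$ are $\tau_j=r/(\lambda_j-\zeta_1)$. Weyl's inequality gives the count. With $\vartheta=(\zeta-\zeta_1)/r$ we have $r(H-\zeta)^{-1}=T(1-\vartheta T)^{-1}$. Treating separately the factors of the determinant with $|\vartheta\tau_j|\le\frac12$ and the others, we find
$$-\log|{\det}_l(1-\vartheta T)|\le C\sum_j|\tau_j|^l\Big(1+\log^+\frac r{\big||\zeta|-|\lambda_j|\big|}\Big).$$
The average of this sum over $|\zeta|\in[r,2r]$ is at most $C\mathcal N$. Call a radius good if the sum is at most three times its average, and apply Carleman's inequality. ∎

## 3. Localization and the lower bound

Let $x_\perp$ be the distance to $\partial\Omega$. Choose a partition of unity $\sum\phi_j^2=1$ on $\overline\Omega$ with $|\partial^\gamma\phi_j|\le C\varepsilon^{-4|\gamma|/5}$, whose supports ("cells") have bounded overlap and diameter $O(\varepsilon^{4/5})$. We use cells of two kinds.

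- *Interior cells* are disjoint from $\partial\Omega$. We pick a point $x_j$ in each.
- *Boundary cells* have $\phi_j=\varphi_j(s)\chi(\varepsilon^{-4/5}x_\perp)$, with $\chi=1$ near $0$ and $\sum\varphi_j^2=1$ on $\partial\Omega$. The $\varphi_j$ are supported in boundedly overlapping geodesic balls of radius $\varepsilon^{4/5}$, with centres $x_j\in\partial\Omega$.

Use Euclidean coordinates centred at $x_j$ on interior cells. On boundary cells use geodesic normal coordinates at $x_j$, together with $x_\perp$. Divide all coordinates by $\varepsilon$ and call them $y$.

Let $X_ju=\varepsilon^{d/2}\phi_ju$, regarded as a function of $y$, and let $Xu=(X_ju)_j$. Then $\|Xu\|\asymp\|u\|$. The map $X$ has a bounded left inverse $Y$, which multiplies by $\phi_j$, transplants back and sums.

Let $q\ge0$ be uniformly bounded, with $|\nabla q|\le\varepsilon^{-1/2}$. On the whole space or the half-space put
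$$B_j=-\Delta_y+iV(x_j)/\varepsilon+i\nabla V(x_j)\cdot y+q(x_j).$$
Then
$$X_j(B+q)u=B_jX_ju+e_j,\qquad\Big(\sum\|e_j\|^2\Big)^{1/2}\le C\varepsilon^{1/5}\|u\|_{\mathcal D}.\tag{6}$$
Indeed, the commutators with $\phi_j$ cost $\varepsilon^{1/5}$. Linearizing $V$, freezing the metric and freezing $q$ cost $\varepsilon^{3/5}$, $\varepsilon^{4/5}$ and $\varepsilon^{3/10}$ respectively.

On interior cells, (2) shows that $(B_j-z)^{-1}$ is uniformly bounded when $\operatorname{Re}z$ is bounded above. On boundary cells the semigroup is a tensor product, so (2) and (3) give
$$\|(B_j-z)^{-1}\|\le C\int_0^\infty \exp\Big(\tau\big(\operatorname{Re}z-q(x_j)-\tfrac12g(x_j)\big)-\tfrac1{12}\tau^3|\nabla f(x_j)|^2\Big)d\tau.\tag{7}$$

Call a boundary cell *elliptic* if $|f(x_j)|>C_0\varepsilon^{4/5}$, where $C_0$ is so large that this forces $|V|\ge\varepsilon^{4/5}$ on the cell. Then
$$\Big(\sum_{\rm elliptic}\|X_ju\|^2\Big)^{1/2}\le C\varepsilon^{1/5}\|u\|_{\mathcal D}.\tag{8}$$

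This already gives the known **lower bound in (1)**, for both boundary conditions. Suppose $Bu=zu$ with $\operatorname{Re}z\le\frac\mu2c_m^{2/3}-\eta$ for a fixed $\eta>0$. Adding a constant to $V$, we may take $z$ real. By compactness the integrals (7) are uniformly bounded. Then (4) and (6) give $\|u\|\le C\varepsilon^{1/5}\|u\|$, so $u=0$ for small $\varepsilon$.

## 4. A trace formula

Fix $g_0>0$ and put
$$z_0=\omega g_0,\qquad M=g_0+1,\qquad G=g-g_0,\qquad F=f/\varepsilon.$$
Fix a smooth $q_*:\overline\Omega\to[0,M]$, independent of $\varepsilon$. We assume:

**(H)** The set $Z=\{s\in\partial\Omega: f=0,\ \nabla f=0,\ G/2+q_*\le0\}$ is non-empty, and $G=0$ on $Z$. Near $Z$ we have $q_*=0$, $c>0$ and $|\nabla f|^2\le C|f|$.

The last inequality is Glaeser's inequality. It holds near any zero of $f$ that is a local extremum.

Let $\Gamma\subset\partial\Omega$ be a compact neighbourhood of $Z$ on which these properties hold, and on which $|G|\le1/10$ and $\mu'c^{2/3}>g_0$. By compactness there is $\eta>0$ such that $\mu'c^{2/3}\ge g_0+2\eta$ on $\Gamma$, and
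$$\max(|f|,\ |\nabla f|,\ G/2+q_*)\ge\eta\quad\text{within distance }\eta\text{ of }\partial\Omega\setminus\Gamma.\tag{9}$$

Call a smooth $q$ *allowed* if $q_*\le q\le M$ and $|\nabla q|\le\varepsilon^{-1/2}$. For such $q$ put
$$w=iF+\omega G+q\quad\text{on }\Gamma,\qquad R_q(\zeta)=(B+q-z_0-\zeta)^{-1}.$$
Call $\zeta$ *admissible* if $|\zeta|\le\eta/2$ and, everywhere on $\Gamma$,
$$|w-\zeta|\ge\varepsilon^{1/10},\qquad|\arg(w-\zeta)|\le3\pi/4 .$$

**Proposition 5.** *Fix an integer $k>d+2$ and put $p=k-n/2$. For small $\varepsilon$, allowed $q$ and admissible $\zeta$, the resolvent $R=R_q(\zeta)$ exists. With*
$$Q=1+\max_\Gamma|w-\zeta|^{-1},\qquad \mathcal I=1+\int_\Gamma|w-\zeta|^{1-p}ds,$$
*we have*
$$\|R\|\le CQ,\qquad\varepsilon^n\|R\|_{k-1}^{k-1}\le C\mathcal I,\qquad\Big|\varepsilon^n\operatorname{Tr}R^k-\gamma_k\int_\Gamma(w-\zeta)^{-p}ds\Big|\le C\mathcal I.$$
*The constants $\gamma_k>0$ and $C$ do not depend on $\varepsilon$, $q$ or $\zeta$.*

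*Proof.* Let $z=z_0+\zeta$. Call a boundary cell *active* if it is not elliptic and its ball lies in $\Gamma$. On cells that are neither active nor elliptic, $(B_j-z)^{-1}$ is uniformly bounded, by (2), (7) and (9).

On an active cell, (H) gives $|\nabla f|\le C\varepsilon^{2/5}$. The tangential part of $\nabla V(x_j)\cdot y$ is therefore $O(\varepsilon^{1/5})$ on the cell, and we move it into $e_j$. We may then regard the tangential variable $y'$ as lying on a torus of side $C\varepsilon^{-1/5}$. By (3), the resolvent of this modified model at $z$ is $N_j+O(1)$, where
$$N_j=\big(-\Delta_{y'}+w(x_j)-\zeta\big)^{-1}\otimes\Pi_{c(x_j)}.$$
Put $N_j=0$ on the other cells and $N=\bigoplus N_j$.

Let $P(s,\xi)=|\xi|^2+w(s)-\zeta$. Admissibility gives $|P|\asymp|\xi|^2+|w-\zeta|$, so $\|N\|\le CQ$. For $u\in\mathcal D$ and $v=(B+q-z)u$, estimates (4), (6) and (8) yield
$$\|Xu-NXv\|\le C\|v\|+C\varepsilon^{1/5}Q(\|u\|+\|v\|).$$
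Since $Q\le2\varepsilon^{-1/10}$, this gives $\|u\|\le CQ\|v\|$. The spectrum is discrete, so $R$ exists and $\|R\|\le CQ$. Substituting back,
$$XR=NX+\mathcal E,\qquad\|\mathcal E\|\le C.\tag{10}$$

Consider the product of an active ball with a cell of the dual lattice of the torus. It has volume $\asymp\varepsilon^n$, and on it $P$ varies by $O(\varepsilon^{1/5}(1+|\xi|))$. This variation is both $o(|P|)$ and $O(|P|^2)$. Comparing sums with integrals, we get
$$\|N\|_{k-1}^{k-1}\le C\varepsilon^{-n}\int_\Gamma\int_{\mathbb R^n}|P|^{1-k}d\xi\,ds\le C\varepsilon^{-n}\mathcal I .$$
The Schatten bound for $R$ now follows from (5) and the identity
$$R=(B+1)^{-1}\big[1+(z+1-q)(YNX+Y\mathcal E)\big].$$

Iterating (10) gives $R^k=YN^kX+\sum_{l=0}^{k-1}YN^l\mathcal ER^{k-1-l}$. By Hölder's inequality, the sum has trace $O(\varepsilon^{-n}\mathcal I)$.

It remains to compute $\operatorname{Tr}(YN^kX)=\sum\operatorname{Tr}(\phi_j^2N_j)$. In each term the normal factor is $1+O(\varepsilon^\infty)$. The tangential factor is a Riemann sum, and $P^{-k}$ varies by $O(|P|^{1-k})$ on each product cell. Hence
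$$\varepsilon^n\operatorname{Tr}(YN^kX)=(2\pi)^{-n}\int_\Gamma\int_{\mathbb R^n}\sum_{\rm active}\varphi_j^2\,P^{-k}\,d\xi\,ds+O(\mathcal I).$$
At points of $\Gamma$ where $\sum_{\rm active}\varphi_j^2\ne1$, we have $|w-\zeta|\ge\eta/2$, by (9), (H) and the definition of elliptic cells. So the sum may be replaced by $1$ at a cost $O(1)$. Finally, $(2\pi)^{-n}\int P^{-k}d\xi=\gamma_k(w-\zeta)^{-p}$. ∎

## 5. Eigenvalues from a ray, and proof of Theorem 3

**Lemma 6.** *Assume (H). Along a sequence $\varepsilon\to0$, let $q$ be allowed, let $m>0$, and let $r\to0$ with $r\ge\varepsilon^{1/20}$. Let $\nu_\varepsilon$ be the image of $m^{-1}ds|_\Gamma$ under $w/r$. Suppose that, for some fixed $a>0$:*

1. *$m\ge r^a$, $\nu_\varepsilon(D(0,2))\ge1$, and $\nu_\varepsilon(D(0,t))\le Ct^a$ for $t\ge1$;*
2. *$\operatorname{Re}w\ge-o(1)(r+|w|)$ uniformly on $\Gamma$;*
3. *every vague limit of $\nu_\varepsilon$ is carried by a ray $e^{i\gamma}[0,\infty)$ with $|\gamma|\le\pi/2$.*

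*If $r'/r\to\infty$, then $B+q$ eventually has at least $C^{-1}\varepsilon^{-n}r^{n/2}m$ eigenvalues in $D(z_0,r')$.*

*Proof.* Put $\mathcal N=\varepsilon^{-n}r^{n/2}m$. If the claim fails, then along a subsequence there are $o(\mathcal N)$ such eigenvalues and $\nu_\varepsilon\to\nu\ne0$ vaguely.

Choose $k>d+2$ with $p\ge a+2$, and fix $\tau>0$. By condition 2, $|w+\tau r|\asymp|w|+r$ and $\zeta=-\tau r$ is admissible. By condition 1, $\mathcal I\le Cr^{1-p}m$. Proposition 5 shows that $T=rR_q(-\tau r)$ satisfies
$$\|T\|\le C,\qquad\|T\|_{k-1}^{k-1}\le C\mathcal N,\qquad\operatorname{Tr}T^k=\gamma_k\mathcal N\int(x+\tau)^{-p}d\nu_\varepsilon(x)+O(r\mathcal N).$$
All but $o(\mathcal N)$ eigenvalues of $T$ are $O(r/r')$. So the theorems of Lidskii and Weyl give $\operatorname{Tr}T^k=o(\mathcal N)$. Hence $\int(x+\tau)^{-p}d\nu(x)=0$ for every $\tau>0$.

By condition 3, the function $\lambda\mapsto\int(|x|+\lambda)^{-p}d\nu(x)$ then vanishes on the ray $e^{-i\gamma}(0,\infty)$. It is holomorphic on $\mathbb C\setminus(-\infty,0]$ and positive at $\lambda=1$. This is a contradiction. ∎

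**Proof of Theorem 3.** We may assume $E=0$, $c>0$ near $Z$, and $\alpha\le1/10$. Then (H) holds with $q_*=0$ and $g_0=\mu c_0^{2/3}$. Take $q=0$ and $\Gamma$ small. Since $c^2=|\nabla V|^2-|\nabla f|^2$, on $\Gamma$ we have
$$|G|\le C|f|^\alpha\le C\varepsilon^\alpha(1+|F|).$$

Let $\ell(t)=|\{s\in\Gamma:|F|\le t\}|$. Since $f$ vanishes to second order on $Z$, we have $\ell(\varepsilon^{\alpha/2})\ge\varepsilon^n$ for small $\varepsilon$. Put $a=4n/\alpha$. Let $r$ maximize $\ell(t)/t^a$ over $t\ge\varepsilon^{\alpha/2}$, and let $m=\ell(r)$. The maximum is at least $\varepsilon^{-n}$, so $r\le C\varepsilon^{\alpha/4}$.

Now $w/r=iF/r+o(1)(1+|F|/r)$, and $F$ has one sign on $\Gamma$. So Lemma 6 applies along any sequence $\varepsilon\to0$, and $B$ has an eigenvalue in $D(z_0,\sqrt r)$ for all small $\varepsilon$. The statements about (1) follow from the lower bound of Section 3. ∎

## 6. The plane: reduction to one arc

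From now on $d=2$.

**Proposition 7.** *Let $J$ be either a component of $\partial\Omega$, or a closed boundary arc with $f\ne E$ at both endpoints. Suppose that $\pm c>0$ on $J$ and that $J\cap f^{-1}(E)\ne\emptyset$. Let $c_0$ be the minimum of $|c|$ on $J\cap f^{-1}(E)$, and let $Z$ be the set where it is attained. Assume one of the following:*

**(E)** *every point of $Z$ is a local extremum of $f$, not necessarily strict;*

**(M)** *$Z=\{x_0\}$, $f'(x_0)=0$, and $f$ is strictly monotone near $x_0$.*

*Then $A_h$ has an eigenvalue $iE+e^{\pm i\pi/3}\mu(c_0h)^{2/3}+o(h^{2/3})$.*

**Proof of Theorems 1 and 2.** Let $K_0$ be the set of minimizers of $|c|$ on $K$. There are three cases.

*Case 1: for some $x_0\in K_0$, $f$ is monotone on no neighbourhood of $x_0$.* Every neighbourhood of $x_0$ then contains an arc $J$ on which the maximum or the minimum $E'$ of $f$ is attained at neither endpoint. Proposition 7(E) applies to $(J,E')$. As the neighbourhood shrinks, $E'\to E$ and $c_0\to c_K$. A diagonal argument gives (a).

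*Case 2: $f$ is monotone near each point of $K_0$, and $K$ is not a point.* If $K$ is a whole boundary component, take $J=K$. Otherwise extend $K$ slightly to an arc $J$ with $f\ne E$ at its endpoints. Beyond an end of $K$ that lies in $K_0$, monotonicity gives $f\ne E$. Beyond any other end, $|c|>c_K$. Thus $Z=K_0$. At each point of $K_0$, $f$ is constant on one side and monotone on the other, so (E) holds. This gives the expansion in (b), and hence (a).

*Case 3: $K=\{x_0\}$ and $f$ is monotone near $x_0$.* Either (M) holds, or $f$ has intervals of constancy arbitrarily close to $x_0$. In the latter situation, the components of $\partial\Omega_\perp$ containing these intervals shrink to $x_0$ and fall under Case 2. A diagonal argument gives (a).

If $K$ is isolated, then either Case 2 applies, or $K$ is a point at which (E) or (M) holds. This proves (b). Theorem 1 follows from (a) with $c_K=c_m$, together with the lower bound. ∎

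We turn to Proposition 7. Normalize so that $E=0$ and $c>0$ on $J$, and put $g_0=\mu c_0^{2/3}$.

Choose a neighbourhood $U$ of $J$ in $\overline\Omega$ such that every zero of $f$ in $\overline U$ lies in $J$. Choose smooth $\chi_1,\chi_2,\chi_3:\overline\Omega\to[0,1]$, supported in $U$ and with zero normal derivative, such that $\chi_1=1$ near $J$ and $\chi_{i+1}=1$ near $\operatorname{supp}\chi_i$. Put
$$q_*=M(1-\chi_3).$$
Then (H) holds, with the same set $Z$. In case (M), Glaeser's inequality is applied to the non-negative $C^{1,1}$ function $|f|$.

**Lemma 8.** *Let $0<\delta<\frac12$. For small $\varepsilon$, if $B$ has no spectrum in $D(z_0,2\delta)$, then $B+q_*$ has none in $D(z_0,\delta)$.*

*Proof.* Apply Lemma 4 to $H=B-z_0$, with $r=\delta$ and $\zeta_1=-1-z_0$. By (5) and the maximum principle, $\|(B-z)^{-1}\|\le e^{C_2/\varepsilon}$ on $D(z_0,\delta)$.

Suppose $(B+q_*-z)u=0$ with $\|u\|=1$ and $z\in D(z_0,\delta)$. Fix $L>C_2$ and put $v=e^{L(1-\chi_1)/\varepsilon}u$. Then
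$$\big(-(\varepsilon\nabla+L\nabla\chi_1)^2+iV/\varepsilon+q_*-z\big)v=0,$$
so $\|v\|_{\mathcal D}\le C_L\|v\|$. Estimate (6) holds for this operator, with $\nabla\chi_1$ frozen at $x_j$ in the models.

The interior models have bounded resolvents by (2), and elliptic cells are controlled by (8). Every other cell is close to a zero of $f$. Such a cell either lies in $\{\chi_1=1\}$, where $v=u$, or lies outside $U$, where $\chi_1=0$, $q_*=M$ and (7) is bounded. Hence $\|v\|\le C+C_L\varepsilon^{1/5}\|v\|$, and so $\|v\|_{\mathcal D}\le C_L$.

It follows that $\|(1-\chi_2)u\|+\|(B-z)\chi_2u\|\le C_Le^{-L/\varepsilon}$. This contradicts the resolvent bound. ∎

To prove Proposition 7 it therefore suffices to refute the following statement, which we assume in Sections 7 and 8.

**(N)** For some $\delta>0$, along a sequence $\varepsilon\to0$, the operator $B+q_*$ has no spectrum in $D(z_0,\delta)$.

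Write $R_*=R_{q_*}$. Fix $x_0\in Z$ and an arclength coordinate $s$ centred at $x_0$. In Proposition 5 we take $k=40$, so $p=39.5$.

## 7. Case (E)

We add absorption outside a tiny neighbourhood of $x_0$, on which $G$ is negligible. Lemma 6 shows that the resulting operator has many eigenvalues near $z_0$. We show that under (N) it can have only few.

### Step 1. The zero set is thin

By (H), $G\ge0$ on $\Gamma\cap\{f=0\}$. We claim that
$$\ell_0(t):=|\{s\in\Gamma:f=0,\ G\le t\}|\le Ct^{21}.\tag{11}$$
Suppose not. Let $t_j$ maximize $\ell_0(t)/t^{21}$ over $t\ge1/j$. Then $t_j\to0$, and eventually $m_j:=\ell_0(t_j)\ge t_j^{21}$.

Choose $\varepsilon_j\le t_j^{20}$ in our sequence so small that two properties hold. First, $G\ge-t_j^2$ on $\Gamma\cap\{|f|\le\varepsilon_j/t_j\}$. Second, $\Gamma\cap\{0<|f|\le\varepsilon_j/t_j\}$ has measure at most $t_j^{22}$. Where $|f|>\varepsilon_j/t_j$ we have $|w|\ge1/(2t_j)$.

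Lemma 6 then applies with $q=q_*$, $r=t_j$, $m=m_j$ and the ray $\omega[0,\infty)$. This contradicts (N).

### Step 2. A stopping scale

Put $\ell(t)=|\{s\in\Gamma:|s|\le t^2,\ |F|\le t\}|$. For each fixed small $t$, (11) gives $\limsup_{\varepsilon\to0}\ell(t)\le Ct^{21}$. Since $|f|\le Cs^2$, we also have $\ell(\varepsilon^{1/20})\ge\varepsilon$.

Fix a small $t_0$, and let $r_*$ be the largest $t\le t_0$ with $\ell(t)\ge t^{20}$. A positive limit point $t$ of $r_*$ would satisfy $t^{20}\le C(2t)^{21}$, which is impossible if $t_0$ is small. Thus
$$\varepsilon^{1/20}\le r_*\to0,\qquad\ell(r_*)\ge r_*^{20},\qquad\ell(t)\le Ct^{20}\quad(t\ge r_*).$$
Summing dyadically,
$$\int_{|s|\le4r^2}(1+|F|/r)^{1-p}ds\le Cr^{20}\qquad(r_*\le r\le t_0).\tag{12}$$

Below, $r_1$ is a sufficiently small fixed number and $r_*\le r\le r_1$. In particular $\varepsilon\le r^{20}$. The constants $C$ do not depend on $r$ or $r_1$.

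### Step 3. Localized operators

Let $\rho=(s^2+x_\perp^2)^{1/2}$ near $x_0$, extended so that it is bounded below away from $x_0$. Let $1_b$ be the indicator of $\{\rho\le b\}$, and let $1_b^c=1-1_b$.

An *$r$-cutoff* is a smooth $q$ with $0\le q\le M$, $|\nabla q|\le Cr^{-3}$, and $q=M$ on $\{\rho\ge4r^2\}$. Such a $q$ is allowed. Where $q=M$ we have $\operatorname{Re}w>\frac12$, and elsewhere $|G|\le Cr^2$. So $\zeta=-r$ is admissible, and Proposition 5 gives $\|R_q(-r)\|\le C/r$ and
$$\|rR_q(-r)\|_{39}^{39}\le\frac C\varepsilon\Big(r^{39}+r^{1/2}\int_{\Gamma\cap\{q<M\}}(1+|F|/r)^{1-p}ds\Big)\le\frac{Cr^{20}}\varepsilon.\tag{13}$$

For $b\in[r^2,3r^2]$, let $\psi=\pm\varepsilon^{-1}r^5\vartheta((\rho-b)/r^3)$. Here $\vartheta$ is smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Then $|\varepsilon\nabla\psi|+|\varepsilon^2\Delta\psi|\le Cr^2$.

Conjugation by $e^\psi$ preserves the domain and the eigenvalues of $B+q$. It changes the operator by $O(r^2)$ in the $\mathcal D\to L^2$ norm. By (4) and a Neumann series, the conjugated operator satisfies the same resolvent bound at $-r$ and the same bound (13), up to constants.

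Apply Lemma 4 to $B+q-z_0$ and to its conjugates, which have the same good radii. Using (4), we obtain on every good circle
$$\|R_q\|\le e^{r^7/\varepsilon},\qquad\|1^c_{b+r^3}R_q1_b\|+\|1^c_{b+r^3}\,\varepsilon\nabla R_q1_b\|+\|1_bR_q1^c_{b+r^3}\|\le e^{(r^7-r^5)/\varepsilon}.\tag{14}$$

### Step 4. Induction on scales

We prove, for all $r=2^{-j}r_1\ge r_*$, the statement
$$\mathbf P(r):\qquad\|1_{r^2}R_*(\zeta)1_{r^2}\|\le e^{r^6/\varepsilon}\quad\text{for }|\zeta|\le r.$$

*Base case.* Take $q=q_*$. On $\Gamma\cap\{|f|\le\varepsilon^{1/2}\}$ we have $G\ge-o(1)$, and elsewhere $|F|\ge\varepsilon^{-1/2}$. So $-r_1$ is admissible for small $\varepsilon$, with $|w+r_1|\ge r_1/2$. By dominated convergence and (11),
$$\limsup_{\varepsilon\to0}\int_\Gamma|1+w/r_1|^{1-p}ds\le Cr_1^{21}.$$
Proposition 5 gives $\|r_1R_*(-r_1)\|\le C$ and $\|r_1R_*(-r_1)\|_{39}^{39}\le Cr_1^{20}/\varepsilon$. Lemma 4, (N) and the maximum principle give $\mathbf P(r_1)$.

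*Inductive step.* Assume $\mathbf P(2r)$. Let $b\in[r^2,3r^2]$, and let $q$ be an $r$-cutoff vanishing on $\{\rho\le b+2r^3\}$. Put $\tilde\chi=1-\vartheta((\rho-b-r^3)/r^3)$. Since $q=q_*=0$ on $\operatorname{supp}\tilde\chi$,
$$R_*1_b=\tilde\chi R_q1_b-R_*[B,\tilde\chi]R_q1_b.$$
The commutator is supported in $\{b+r^3\le\rho\le4r^2\}$. By $\mathbf P(2r)$ and (14), on every circle that is good for $q$,
$$\|R_q1_b-1_{4r^2}R_*1_b\|\le Ce^{(64r^6+r^7-r^5)/\varepsilon}\le\tfrac14.\tag{15}$$
Thus $\|1_{r^2}R_*1_{r^2}\|\le e^{r^7/\varepsilon}+\frac14$ on such a circle. By (N) and the maximum principle, $\mathbf P(r)$ follows.

### Step 5. An upper bound on the number of eigenvalues

Take $r=2^{-j}r_1$ with $r\asymp r_*\log(1/r_*)$. There are $\asymp1/r$ disjoint shells
$$\Sigma=\{b-2r^3\le\rho\le b+3r^3\},\qquad b\in[2r^2,3r^2].$$
By (12), one of them satisfies
$$\int_{\Gamma\cap\Sigma}(1+|F|/r)^{1-p}ds\le Cr^{21}.\tag{16}$$

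Choose two $r$-cutoffs:

- $q$, equal to $0$ for $\rho\le b+2r^3$ and to $M$ for $\rho\ge b+3r^3$;
- $q'$, equal to $q$ for $\rho\ge b-r^3$ and to $M$ for $\rho\le b-2r^3$.

Since $\{q'<M\}\subset\Sigma$, Lemma 4, (13) and (16) show that $B+q'$ has at most $Cr^{21.5}/\varepsilon$ eigenvalues in $D(z_0,2r)$.

Take a circle that is good for both $q$ and $q'$. On it, the identity $R_q-R_{q'}=R_q(q'-q)R_{q'}$ and (14) give $\|(R_q-R_{q'})1_b^c\|\le\frac14$. Together with (15),
$$\|R_q-1_{4r^2}R_*1_b-R_{q'}1_b^c\|\le\tfrac12.$$
Integrate over the circle. By (N), the term containing $R_*$ contributes nothing. So the Riesz projections satisfy $\|\mathcal P_q-\mathcal P_{q'}1_b^c\|<1$. Then $\mathcal P_{q'}1_b^c$ is injective on the range of $\mathcal P_q$, and $\operatorname{rank}\mathcal P_q\le\operatorname{rank}\mathcal P_{q'}$. Hence
$$\#\big(\sigma(B+q)\cap D(z_0,r)\big)\le Cr^{21.5}/\varepsilon=o(r_*^{20.5}/\varepsilon).\tag{17}$$

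### Step 6. The contradiction

For the same $q$, let $\ell_q(t)=|\{s\in\Gamma:|w|\le t\}|$. By Step 2, $\ell_q(2r_*)\ge r_*^{20}$, and $\ell_q(t)\le Ct^{20}$ for $t\ge r$.

Let $\hat r$ maximize $\ell_q(t)/t^{21}$ over $t\ge2r_*$, and put $m=\ell_q(\hat r)\ge r_*^{20}$. The maximum is at least $(Cr_*)^{-1}$. This forces $\hat r<r$, and then $(\hat r/r)^{21}\le Cr_*/r\to0$.

We check the hypotheses of Lemma 6 at the scale $\hat r$, with $a=21$.

1. Condition 1 holds by the choice of $\hat r$.
2. Condition 2 holds because $\operatorname{Re}w\ge-Cr^2$ and $r^2=o(\hat r)$.
3. By (16), the set where $q>0$ and $|w|\le r$ has measure $O(r^{21})=o(m)$. Where $q=0$ we have $w=iF+o(\hat r)$, and $F$ has one sign there by (E). So condition 3 holds.

Therefore $B+q$ has at least $C^{-1}\hat r^{1/2}m/\varepsilon\ge C^{-1}r_*^{20.5}/\varepsilon$ eigenvalues in $D(z_0,r)$. This contradicts (17) and settles case (E).

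## 8. Case (M)

Take for $\Gamma$ a short arc around $x_0$, oriented so that $f$ is strictly increasing, and take $q=q_*$. Thus $w=iF+\omega G$.

Let $\lambda_j$ be the eigenvalues of $B+q_*$. For $|\zeta|\le\delta/2$, statement (N), the theorems of Lidskii and Weyl, and (5) give
$$|\operatorname{Tr}R_*(\zeta)^k|\le C\sum|\lambda_j+1|^{-k}\le C/\varepsilon.$$
By Proposition 5, every admissible $\zeta$ with $|\zeta|\le\delta/2$ therefore satisfies
$$\Big|\int_\Gamma(w-\zeta)^{-p}ds\Big|\le C+C\int_\Gamma|w-\zeta|^{1-p}ds.\tag{18}$$
We find a scale at which the inverse function of $F$ is not close to affine, and show that (18) fails there.

### Step 1. The first scale of non-linearity

Put $S(y)=f^{-1}(\varepsilon y)$ for $|y|\le1$, and extend $S$ continuously to $\mathbb R$ by constants. It is non-decreasing, with $S(0)=0$. Put
$$\sigma=\max|S|\to0,\qquad\theta=\sigma^{19/20},\qquad t_\varepsilon=\varepsilon^{1/30}.$$
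We claim that
$$S(t_\varepsilon)/(\theta t_\varepsilon)\to\infty.\tag{19}$$
If $f$ is flat at $0$, then for every $j$ we eventually have $S(t_\varepsilon)\ge\varepsilon^{1/j}$, which gives (19). Otherwise $f$ vanishes to some finite order $m\ge3$. The ratio is then $\asymp t_\varepsilon^{1/m-1}\varepsilon^{1/(20m)}\ge\varepsilon^{-1/45+1/60}$, which again gives (19).

For a compact interval $I$, let $e(I)$ be the distance in $C(I)$ from $S$ to the affine functions. Let $\Lambda I$ denote the concentric interval of length $\Lambda|I|$. We use the following elementary fact.

**(A)** The slopes of best affine approximations of $S$ on $I$ and on $2I$ differ by at most $4e(2I)/|I|$. On intervals of length at least $1$ these slopes are $O(\sigma)$.

If $e([-t,t])\le\theta t^{3/2}$ for all $t\ge t_\varepsilon$, then summing (A) dyadically gives $S(t_\varepsilon)\le C\theta t_\varepsilon$. This contradicts (19). Since $e\le\sigma$, continuity provides $t_1\in[t_\varepsilon,\sigma^{1/30}]$ with
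$$e([-t_1,t_1])=\theta t_1^{3/2}=:e_1,\qquad e([-t,t])\le\theta t^{3/2}\quad(t\ge t_1).\tag{20}$$

### Step 2. Choice of an interval

For $I\subset[-2t_1,2t_1]$, let $L(I)$ be the distance from $I$ to $\{\pm2t_1\}$, and let $\beta(I)=\min(e(I)/|I|,\theta)$. Choose $I$ to maximize
$$L(I)\,|I|\,\beta(I)^2 .$$
This quantity is continuous and tends to $0$ with $|I|$, so a maximizer exists. Let $r$ be its length and $y_0$ its centre, and write $L=L(I)$, $\beta=\beta(I)$.

Comparison with $[-t_1,t_1]$ gives $Lr\beta^2\ge e_1^2/2$. Since $L\le2t_1$, $r\le4t_1$ and $\beta\le\theta$, we deduce
$$\tfrac14\varepsilon^{1/15}\le r\le4\sigma^{1/30},\qquad\theta r^{1/2}\le8\beta.\tag{21}$$

We claim that
$$e(\Lambda I)\le C\beta r\Lambda^{1/2}+C\theta(\Lambda r)^{3/2}\qquad(\Lambda\ge1).\tag{22}$$
It suffices to treat $\Lambda\ge3$. If $\Lambda r\le L$, then $L(\Lambda I)\ge L/2$, and maximality gives $\beta(\Lambda I)\le\beta\sqrt{2/\Lambda}<\theta$. Hence $e(\Lambda I)\le\sqrt{2\Lambda}\,\beta r$. If $\Lambda r>L$, then (20) gives $e(\Lambda I)\le Ce_1+C\theta(\Lambda r)^{3/2}$, while $e_1\le\sqrt{2Lr}\,\beta\le\sqrt{2\Lambda}\,\beta r$. This proves (22).

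Let $a$ be the slope of a best affine approximation of $S$ on $I$, and put
$$u(x)=\frac{S(y_0+rx)-S(y_0)}r,\qquad v(x)=\frac{u(x)-ax}\beta .$$
By (A) and (22), the slopes on $2^jI$ and $2^{j+1}I$ differ by at most $C\beta2^{-j/2}+C\theta(2^jr)^{1/2}$. Summing downwards from $2^jr\asymp1$ shows that all these slopes are $O(\theta)$. Summing upwards from $j=0$ and using (21) shows that they differ from $a$ by $O(\beta2^{j/2})$. Hence
$$|a|\le C\theta,\qquad|u(x)|\le C\theta(1+|x|),\qquad|v(x)|\le C(1+|x|)^{3/2}.\tag{23}$$
Along a subsequence, $v\to v_\infty$ weak-$*$ in $L^\infty_{\rm loc}(\mathbb R)$.

### Step 3. The limit is not affine

Suppose that $v_\infty$ is affine. On $[-\frac12,\frac12]$, the distance from $v$ to the affine functions is $e(I)/(\beta r)\ge1$. Passing to a subsequence, we are in one of two cases.

*Case $\beta\ge\theta/8$.* We may assume that $a/\beta$ converges. The non-decreasing functions $u/\beta$ then converge weakly to an affine function, and hence locally uniformly. So $v\to v_\infty$ uniformly on $[-\frac12,\frac12]$, a contradiction.

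*Case $\beta<\theta/8$.* Split $I$ into 64 equal intervals $I'$. Since $L(I')\ge L$, maximality gives $\beta(I')\le8\beta<\theta$, so $e(I')\le\beta r/8$. On each of the corresponding pieces of $[-\frac12,\frac12]$, the function $v$ is thus within $\frac18$ of an affine function. Along a subsequence these affine functions converge, and their limits are within $\frac18$ of $v_\infty$. So $|v-v_\infty|\le\frac14+o(1)$ on $[-\frac12,\frac12]$, again a contradiction.

### Step 4. Inequality (18) forces the limit to be affine

Fix $\tau>0$. Put $s_0=S(y_0)$, $b=\omega G'(s_0)$ and $\zeta=w(s_0)-\tau r$. Then $\zeta\to0$. At points $s=S(y_0+rx)$ with $|y_0+rx|\le1$, Taylor's formula gives
$$\frac{w(s)-\zeta}r=ix+\tau+bu(x)+O(ru(x)^2)=(ix+\tau)(1+O(\theta)).$$
The second equality uses (23) and $r|u|\le2\sigma$. On the rest of $\Gamma$ we have $|\operatorname{Im}(w-\zeta)|\ge\frac12$ and $|\operatorname{Re}(w-\zeta)|\le\frac14$. In view of (21), $\zeta$ is admissible.

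Multiply (18) by $r^{p-1}$. By (23) and monotonicity, $\int(1+|x|)^{1-p}du\le C\theta$. The Taylor remainder thus contributes $O(r\theta)$, and we obtain
$$\Big|\int_{\mathbb R}(ix+\tau+bu)^{-p}du\Big|\le Cr^{p-1}+Cr\theta\le Cr\theta=o(\beta).\tag{24}$$
The last two steps use (21).

For $\lambda\in[0,1]$ put
$$u_\lambda=ax+\lambda\beta v,\qquad\Phi(\lambda)=\int_{\mathbb R}(ix+\tau+bu_\lambda)^{-p}du_\lambda.$$
The functions $u_\lambda$ are continuous, locally of bounded variation, and $O(\theta(1+|x|))$. The integral in (24) is $\Phi(1)$, and direct integration gives $\Phi(0)=0$. Differentiating and integrating by parts,
$$\Phi'(\lambda)=ip\beta\int v\,(ix+\tau+bu_\lambda)^{-p-1}dx=ip\beta\Big(\int v\,(ix+\tau)^{-p-1}dx+O(\theta)\Big).$$
So (24) implies
$$\int v_\infty(x)(ix+\tau)^{-p-1}dx=0$$
for all $\tau>0$, and by analyticity for all $\tau$ with $\operatorname{Re}\tau>0$.

Thus $v_\infty$ annihilates every translate of $(ix+1)^{-p-1}$. The Fourier transform of this function is a non-zero multiple of $\xi_+^pe^{-\xi}$, which is smooth and non-vanishing for $\xi>0$. Hence $\widehat{v_\infty}$ vanishes on an open half-line ending at $0$. Since $v_\infty$ is real, $\widehat{v_\infty}$ is supported at $0$. So $v_\infty$ is a polynomial, and by (23) it is affine.

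This contradicts Step 3. Proposition 7 is proved, and with it Theorems 1 and 2. ∎
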